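\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\one{\mathbf{1}}

\title[Cubical distance and the order of minors]{Cubical Distance and the Order of Minors in the Positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest minors of a point of the positive Grassmannian $Gr^+(k,n)$ form a simplex in Sturmfels' triangulation of the hypersimplex. Farber and Mandelshtam conjectured that, when this simplex is maximal, a minor at cubical distance $t$ from it is exceeded by at least $t$ distinct values of minors. We settle this conjecture for every pair $(k,n)$: it holds if and only if $n$ is even or $\min(k,n-k)\le 2$. It holds for a given $t$ and all $k,n$ if and only if $t\le5$. For odd $n$ we prove a corrected bound. We also determine the partial order that an arbitrary arrangement of largest minors induces on the remaining minors. Finally, we reduce the radius of the ball containing the $t$-th largest minors from $2^{t-1}$ to $t$, and to $1+\sqrt{t-1}$ for maximal arrangements.
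\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine which inequalities between two minors in the positive Grassmannian are forced once the largest minors are known. We use the answer to settle a conjecture of Farber and Mandelshtam \cite{FM} on arrangements of $t$-th largest minors.

Postnikov \cite{Pos} described the possible patterns of zero and positive minors in the nonnegative Grassmannian. The finer problem of describing all equalities and inequalities among the minors was posed by Farber and Postnikov \cite{FP}. They proved that the possible sets of largest minors are the sorted collections, that is, the simplices of a triangulation of the hypersimplex studied in \cite{Stu,LP}.

The minors below the largest were taken up in \cite{FM}. Its authors defined the cubical distance from a maximal sorted collection $\J$ to a minor $W$. They conjectured that if this distance is $t$ and $\J$ is the set of largest minors, then $W$ is at best $(t+1)$-st largest. They proved this for $t\le3$, for $k=2$, and whenever $W$ is sorted with some member of $\J$. Their method was to find planar grids inside the partial order that $\J$ induces on the minors. This order and its relation to cubical distance are also the subject of a later report by Andriets and Holikov \cite{AH}, whose abstract does not announce a resolution. To our knowledge the conjecture has remained open.

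The answer depends on the parity of $n$ (Theorem~\ref{thm:main}). For even $n$ the conjecture is true for all $k$, $t$, $\J$ and $W$. For odd $n$ it is true when $t\le (n+3)/2$, and it fails at $t=(n+5)/2$ for every $3\le k\le n-3$. The positive results rest on a complete description of the partial order (Theorem~\ref{thm:poset}) and of its longest chains (Theorem~\ref{thm:height}). The same description replaces the exponential radius in \cite[Theorem 5.15]{FM} by a linear one, and by a square root when $\J$ is maximal (Theorem~\ref{thm:ball}).

Several of our tools are borrowed. The log-supermodularity of minors is due to Skandera \cite{Ska}; see also \cite[Section 8]{Lam}. In suitable coordinates it says that $-\log\Delta$ is $L$-convex in the sense of Murota \cite{Mur}, and Section~\ref{sec:poset} uses exchange arguments typical of that theory. The link between $L$-convexity and alcoved polytopes also appears in Speyer's work \cite{Spe} on Schur positivity. The Young diagrams of Section~\ref{sec:tth} extend those of \cite{FM}, following the standard correspondence between lattice points and $n$-cores. The way we dismantle them for even $n$ is a form of odd-even transposition sort \cite{Knu}.

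\section{Background}

Throughout, $2\le k\le n-2$; for the other values of $k$, a maximal sorted collection contains every $k$-subset. A point of the \emph{positive Grassmannian} $Gr^+(k,n)$ is represented by a real $k\times n$ matrix $A$ whose maximal minors $\Delta_I(A)$, $I\in\binom{[n]}{k}$, are all positive. We use two standard symmetries. One rotates the index set $[n]$. The other, \emph{duality}, assigns to $A$ a point of $Gr^+(n-k,n)$ whose minor in the columns $[n]\setminus I$ is $\Delta_I(A)$.

\begin{definition}[\cite{FP,FM}]
A set $W\in\binom{[n]}k$ is \emph{$t$-th largest} at $A$ if exactly $t-1$ distinct values of minors of $A$ exceed $\Delta_W(A)$. Let $Gr^+_\J$ be the set of points of $Gr^+(k,n)$ whose largest minors are exactly those indexed by $\J$. If it is nonempty, $\J$ is an \emph{arrangement of largest minors}. We call $W$ a \emph{$(t,\J)$-largest minor} if it is $t$-th largest at some point of $Gr^+_\J$. We call it a \emph{$(\ge t,\J)$-largest minor} if it is not $(t',\J)$-largest for any $t'<t$.
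\end{definition}

Two sets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ are \emph{sorted} if $i_1\le j_1\le i_2\le\dots\le i_k\le j_k$, or the same holds with $I$ and $J$ exchanged. Equivalently, $|I\cap C|$ and $|J\cap C|$ differ by at most $1$ for every cyclic interval $C\subset[n]$. A collection is sorted if its members are pairwise sorted.

Let $\epsilon_I\in\R^n$ be the indicator vector of $I$. The \emph{hypersimplex} is the convex hull of the $\epsilon_I$ with $|I|=k$. The simplices $\nabla_\J=\operatorname{conv}\{\epsilon_J: J\in\J\}$, for $\J$ sorted, triangulate it \cite{Stu,LP}. In particular, a maximal sorted collection has $n$ members, and their indicator vectors form a basis of $\R^n$.

\begin{theorem}[\cite{FP}; see {\cite[Theorems 4.1 and 4.10]{FM}}]\label{thm:FP}
The arrangements of largest minors are exactly the nonempty sorted collections. If $\J$ is a maximal sorted collection and the minors of $A\in Gr^+(k,n)$ indexed by $\J$ are equal, then all other minors of $A$ are strictly smaller.
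\end{theorem}

Let $\J$ be maximal, and let $A$ be a matrix with $\Delta_J(A)>0$ for $J\in\J$. Since the $\epsilon_J$ form a basis, there is a unique positive rescaling of the columns of $A$ that gives these $n$ minors any prescribed positive values. We write $A^\J$ for the rescaled matrix in which they all equal $1$. The logarithms of its scaling factors are linear functions of the numbers $\log\Delta_J(A)$, $J\in\J$.

\begin{definition}[\cite{FM}]
The \emph{dual graph} $\Gamma_{(k,n)}$ has the maximal sorted collections as vertices, two of them being adjacent if they share $n-1$ members. A \emph{cubical step} is a move between two vertices that lie on a common cube, of any dimension, in this graph. The \emph{cubical distance} $cube_d(\J,W)$ is the least number of cubical steps leading from $\J$ to a collection that contains $W$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 5.3]{FM}}]\label{conj}
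If $\J$ is a maximal arrangement of largest minors, $W\notin\J$ and $cube_d(\J,W)=t$, then $W$ is a $(\ge t+1,\J)$-largest minor.
\end{conjecture}

Taking complements preserves sortedness. Hence duality preserves all of the notions above.

\section{The Triangulation of the Hypersimplex}

We first describe the triangulation in the alcove coordinates of \cite{LP}, and then identify the cubes of its dual graph.

\subsection{Lifts}
Indices in $[n]$ are read modulo $n$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let $\one$ be its sum. We order $\Z^n$ coordinatewise, with meet $\wedge$ and join $\vee$. The \emph{range} of a vector is its largest coordinate minus its smallest.

\begin{definition}
Fix a \emph{base set} $I_0\in\binom{[n]}k$. Let $\Lambda$ be the set of $x\in\Z^n$ for which
$$\epsilon_{I_0}+\sum_{i=1}^n x_i(e_{i+1}-e_i)$$
is a $0,1$-vector. We denote this vector by $\epsilon_{I(x)}$ and call $x$ a \emph{lift} of $I(x)$.
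\end{definition}

Every $k$-subset has a lift, unique up to adding multiples of $\one$. Changing the base set only translates $\Lambda$. For $x\in\Lambda$, we have $x+e_i\in\Lambda$ exactly when $i\in I(x)$ and $i+1\notin I(x)$; adding $e_i$ then shifts the element $i$ to $i+1$. For the cyclic interval $C=\{i+1,\dots,j\}$,
\begin{equation}\label{eq:count}
|I(x)\cap C|=|I_0\cap C|+x_i-x_j .
\end{equation}
A subset of $\Z^n$ defined by upper bounds on differences $x_i-x_j$ is closed under $\wedge$, $\vee$ and translation by $\pm\one$. This applies in particular to $\Lambda$.

By \eqref{eq:count}, $I(x)$ and $I(x')$ are sorted if and only if $x-x'$ has range at most $1$. This happens if and only if every lift of one is comparable with every lift of the other. So the lifts of the members of a nonempty sorted collection $\J$ form a doubly infinite chain, which we call \emph{the chain of $\J$}.

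The next inequality is known \cite{Ska,Lam}. We include a proof because we need its strict form in these coordinates.

\begin{lemma}\label{lem:submod}
Let $A\in Gr^+(k,n)$ and put $f(x)=-\log\Delta_{I(x)}(A)$ for $x\in\Lambda$. Then $f(x+\one)=f(x)$ and
$$f(x)+f(y)\ge f(x\wedge y)+f(x\vee y),$$
with equality only if $x$ and $y$ are comparable.
\end{lemma}

\begin{proof}
Suppose that $z,z+e_i,z+e_j\in\Lambda$ with $i\ne j$. Then $i,i+1,j,j+1$ are distinct and cyclically ordered. With $S=I(z)\setminus\{i,j\}$, the Pl\"ucker relation
$$\Delta_{S,i,j}\,\Delta_{S,i+1,j+1}=\Delta_{S,i+1,j}\,\Delta_{S,i,j+1}+\Delta_{S,i,i+1}\,\Delta_{S,j,j+1}$$
gives
\begin{equation}\label{eq:square}
f(z+e_i)+f(z+e_j)>f(z)+f(z+e_i+e_j).
\end{equation}

Next, any two elements $u<v$ of $\Lambda$ are joined by an increasing path of unit steps in $\Lambda$. To see this, let $X$ be the set of coordinates at which $v-u$ is maximal. It suffices to find $i\in X$ with $i\in I(u)$ and $i+1\notin I(u)$. This is clear if $X=[n]$. Otherwise let $\{p,\dots,q\}$ be a maximal cyclic interval in $X$. The vector $\epsilon_{I(v)}-\epsilon_{I(u)}$ is negative at $p$ and positive at $q+1$. So $p\in I(u)$ and $q+1\notin I(u)$, and the interval contains a suitable $i$.

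Now let $x,y$ be incomparable. Take such paths $(u_a)$ from $x\wedge y$ to $x$ and $(v_b)$ from $x\wedge y$ to $y$. They change disjoint sets of coordinates, so the points $u_a\vee v_b$ form a nonempty grid of unit squares in $\Lambda$. Summing \eqref{eq:square} over these squares gives the strict inequality. For comparable $x,y$ the two sides coincide.
\end{proof}

\subsection{Cubes in the dual graph}
Let $\J$ be maximal. Its chain has $n$ elements in each period, so it contains exactly one vector $y_j$ of coordinate sum $j$ for each $j\in\Z$. Thus
$$y_j=y_{j-1}+e_{\omega_j},\qquad y_{j+n}=y_j+\one,$$
where $\omega_{j+n}=\omega_j$ and $\omega_1\dots\omega_n$ is a permutation of $[n]$. Conversely, every such sequence in $\Lambda$ is the chain of a maximal sorted collection. These sequences are the minimal circuits of \cite{LP}.

The \emph{flip} at a residue $r\in\Z/n\Z$ replaces $y_j$ by $y_j-e_{\omega_j}+e_{\omega_{j+1}}$ for all $j\equiv r$. It is \emph{allowed} if the new vectors lie in $\Lambda$. Only two integer vectors lie strictly between $y_{j-1}$ and $y_{j+1}$, so the edges of $\Gamma_{(k,n)}$ are precisely the allowed flips. Call $T\subset\Z/n\Z$ \emph{sparse} if it contains no two consecutive residues. The following is a restatement of \cite[Claim 5.12]{FM}.

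\begin{lemma}\label{lem:cubes}
The cubical steps from $\J$ are exactly the moves that perform allowed flips at all residues of a sparse set.
\end{lemma}

\begin{proof}
Allowed flips at the residues of a sparse set do not affect one another, so they generate a cube. For the converse, colour each edge by the residue of its flip. The edges at a vertex have different colours. A colour $r$ that occurs on a $4$-cycle occurs at least twice, because $y_r$ has to be restored. So the colours around a $4$-cycle are $r,r',r,r'$ with $r\neq r'$. The flip at $r$ exchanges $\omega_r$ and $\omega_{r+1}$. Hence the transpositions $(r,r+1)$ and $(r',r'+1)$ of $\Z/n\Z$ commute, and $r'\ne r\pm1$. It follows that parallel edges of a cube have the same colour, and that the colours of its directions form a sparse set.
\end{proof}

\section{The partially ordered set of minors}\label{sec:poset}

In this section $\J$ is any arrangement of largest minors, not necessarily maximal. We find all inequalities between two minors that hold throughout $Gr^+_\J$.

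\begin{definition}
The \emph{hull} $H(\J,W)$ is the set of all $U\in\binom{[n]}k$ such that
$$|U\cap C|\le\max_{I\in\J\cup\{W\}}|I\cap C|\qquad\text{for every cyclic interval } C.$$
\end{definition}

In the language of \cite{LP}, these are the lattice points of the smallest alcoved polytope containing $\nabla_\J$ and $\epsilon_W$. By \eqref{eq:count}, the set of their lifts is closed under $\wedge$ and $\vee$.

\begin{theorem}\label{thm:poset}
Let $\J$ be an arrangement of largest minors, and let $U,W\in\binom{[n]}k$ be distinct, with $W\notin\J$. The following are equivalent.
\begin{enumerate}
\item $\Delta_U(A)\ge\Delta_W(A)$ for all $A\in Gr^+_\J$.
\item $\Delta_U(A)>\Delta_W(A)$ for all $A\in Gr^+_\J$.
\item $U\in H(\J,W)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $n=6$, $\J=\{12,13,14,15,25,26\}$, $W=46$ and $U=36$. A cyclic interval that meets $U$ meets $13$ or $26$, and one that contains $U$ contains $46$ or $12$. Hence $\Delta_{36}>\Delta_{46}$, as found in \cite[Example 5.6]{FM}.
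\end{example}

The proof moves from $U$ to $W$ in steps, each of which can be compared with a step leaving a member of $\J$. These steps are supplied by the following lemma.

\begin{lemma}\label{lem:step}
Let $U\in H(\J,W)$ with $U\ne W$, and let $u,w$ be lifts of $U,W$. Let $X$ be the set of coordinates at which $w-u$ is maximal, and put $u'=u+\epsilon_X$.
\begin{enumerate}
\item The vector $u'$ is a lift of a member of $H(\J,W)$, and $w-u'$ has smaller range than $w-u$.
\item Some $y$ in the chain of $\J$ satisfies $y_i\le u_i$ for all $i\in X$ and $y_j\ge u_j$ for all $j\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U\ne W$, we have $X\ne[n]$. If $M$ is the largest coordinate of $w-u$, then $u'=u\vee(w-(M-1)\one)$, and (1) follows.

Let $y$ be the least element of the chain with $y_j\ge u_j$ for all $j\notin X$, and let $y^-$ be its predecessor. Fix $j\notin X$ with $y^-_j<u_j$. Every member of $\J$ has a lift $z$ with $y\le z\le y^-+\one$, and each such lift has $z_j=u_j$. Suppose that $y_i>u_i$ for some $i\in X$. Then $z_j-z_i<u_j-u_i$ for all these $z$. Also $w_j-w_i<u_j-u_i$, by the definition of $X$. By \eqref{eq:count}, this contradicts $U\in H(\J,W)$.
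\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Clearly (2) implies (1).

\smallskip
$(3)\Rightarrow(2)$. Let $A\in Gr^+_\J$ and let $f$ be as in Lemma~\ref{lem:submod}. It attains its minimum exactly on the chain of $\J$. Take $u,u',X,y$ as in Lemma~\ref{lem:step} and put $z=u\vee y$. Thus $z$ agrees with $u$ on $X$ and with $y$ off $X$, and
\begin{align*}
u'\wedge z&=u, & (z+\epsilon_X)\wedge(y+\one)&=y+\epsilon_X,\\
u'\vee z&=z+\epsilon_X, & (z+\epsilon_X)\vee(y+\one)&=z+\one.
\end{align*}
Two applications of Lemma~\ref{lem:submod} give
$$f(u')-f(u)\ \ge\ f(z+\epsilon_X)-f(z)\ \ge\ f(y+\epsilon_X)-f(y)\ \ge\ 0 .$$
Equality in the first place forces $u'\ge z$, so that $u=y$ off $X$. Equality in the second forces $z+\epsilon_X\le y+\one$, so that $u=y$ on $X$. Hence $f(u')=f(u)$ is possible only if $f(u')=f(y)$, that is, only if $I(u')\in\J$.

Now replace $u$ by $u'$ and repeat. By Lemma~\ref{lem:step}(1) we arrive at a lift of $W$. The function $f$ never decreases along the way, and it increases at the last step because $W\notin\J$. This proves (2).

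\smallskip
$(1)\Rightarrow(3)$. Suppose that for some cyclic interval $C$,
$$|U\cap C|>r:=\max_{I\in\J\cup\{W\}}|I\cap C|.$$
We construct a point of $Gr^+_\J$ with $\Delta_U<\Delta_W$. After a rotation, $C=\{1,\dots,c\}$.

Assume first that $|I\cap C|\ge r$ for every $k$-subset $I$. Then equality holds on $\J\cup\{W\}$. Take any point of $Gr^+_\J$ and multiply its columns in $C$ by $\delta\in(0,1)$. It stays in $Gr^+_\J$, and $\Delta_U/\Delta_W\to0$ as $\delta\to0$.

Otherwise, the part of the hypersimplex on which the coordinates in $C$ sum to at most $r$ has full dimension. No simplex of the triangulation has vertices strictly on both sides of the bounding hyperplane, so this part is a union of maximal simplices. One of them contains the barycenter of $\nabla_\J$. We thus get a maximal sorted collection $\K\supset\J$ with $|K\cap C|\le r$ for all $K\in\K$.

Put $R=2\cdot k!$, and for $0<\delta<1$ define the $k\times n$ matrix $A_\delta=(a_{pq})$ by
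$$a_{pq}=\begin{cases}\delta R^{pq}&\text{if $p>r$ and $q\le c$,}\\ R^{pq}&\text{otherwise.}\end{cases}$$
Every term in the expansion of $\Delta_I(A_\delta)$ has at least $h(I)=\max(0,|I\cap C|-r)$ factors $\delta$, and the diagonal term has exactly that many. By the rearrangement inequality, the diagonal term has a strictly larger exponent of $R$ than any other term. So the absolute values of the other terms add up to at most half of the diagonal term. Therefore $A_\delta\in Gr^+(k,n)$, and $\Delta_I(A_\delta)/\delta^{h(I)}$ lies between two positive constants independent of $\delta$.

Since $h$ vanishes on $\K$, the scaling factors that produce $A_\delta^\K$ also lie between two positive constants. As $h(W)=0<h(U)$, we can fix $\delta$ so that $\Delta_U(A_\delta^\K)<\Delta_W(A_\delta^\K)$. By Theorem~\ref{thm:FP}, all minors of $A^\K_\delta$ outside $\K$ are less than $1$. Rescale once more, keeping the minors in $\J$ equal to $1$ and making those in $\K\setminus\J$ equal to $1-\eta$. For small $\eta>0$ this is a point of $Gr^+_\J$ with $\Delta_U<\Delta_W$.
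\end{proof}

\section{Arrangements of $t$-th largest minors}\label{sec:tth}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\J\subset\binom{[n]}k$ be a maximal arrangement of largest minors, let $W\notin\J$, and let $t=cube_d(\J,W)$.
\begin{enumerate}
\item If $n$ is even, then $W$ is a $(\ge t+1,\J)$-largest minor.
\item If $n$ is odd and $t\ge2$, then $W$ is a $\bigl(\ge t+1-\bigl\lfloor\frac{2(t-2)}{n+1}\bigr\rfloor,\J\bigr)$-largest minor. In particular, Conjecture~\ref{conj} holds for $t\le\frac{n+3}2$.
\item If $n$ is odd and $3\le k\le n-3$, then $\J$ and $W$ can be chosen so that $t=\frac{n+5}2$ and $W$ is a $(t,\J)$-largest minor. For this choice the bound in (2) is attained and Conjecture~\ref{conj} fails.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds in $Gr^+(k,n)$ if and only if $n$ is even or $\min(k,n-k)\le2$. It holds for a given $t$ and all $k,n$ if and only if $t\le5$.
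\end{corollary}

In the first part of this section we compute the longest chains in the poset of minors. In the second we compare their length with cubical distance, which gives (1) and (2). The third part contains the counterexamples, and the last bounds the distance between $t$-th largest and largest minors.

\subsection{Swapping distance}
Let $\J$ be maximal and take $W$ as the base set, so that $0$ is a lift of $W$. Let $(y_j)$ be the chain of $\J$, and put
$$\varphi(j)=\|y_j\|_1 .$$
Then $\varphi(j+1)=\varphi(j)\pm1$, $\varphi(j)\equiv j\pmod 2$ and $\varphi(j)\ge|j|$. The last inequality is an equality exactly when $y_j$ is comparable with $0$, and hence for all large $|j|$.

\begin{definition}
The \emph{diagram} of $(\J,W)$ is
$$\lambda=\{(a,b)\in\Z_{>0}^2 : a+b\le\varphi(b-a)\}.$$
The \emph{content} of a cell $(a,b)$ is $b-a$. The \emph{swapping distance} is
$$s(\J,W)=\max\{a+b-1:(a,b)\in\lambda\},$$
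with $s(\J,W)=0$ if $\lambda$ is empty.
\end{definition}

The name and the formula come from \cite[Definition 5.9]{FM}, where they are attached to a planar grid of minors. Here no such grid is required.

The properties of $\varphi$ show that $\lambda$ is a finite Young diagram, and that it has a cell of content $j$ exactly when $y_j$ is incomparable with $0$. It is empty if and only if $y_0=0$, that is, $W\in\J$. For $W\notin\J$ we obtain a formula that does not depend on the base set:
\begin{equation}\label{eq:s}
s(\J,W)+1=\max\|w-y\|_1,
\end{equation}
where the maximum is over all incomparable pairs consisting of a lift $w$ of $W$ and an element $y$ of the chain of $\J$.

\begin{theorem}\label{thm:height}
Let $\J$ be maximal and $W\notin\J$. Then $s(\J,W)$ is the largest $\ell$ for which there are sets $W=U_0,U_1,\dots,U_\ell$ with $\Delta_{U_0}<\Delta_{U_1}<\dots<\Delta_{U_\ell}$ throughout $Gr^+_\J$. In particular, $W$ is a $(\ge s(\J,W)+1,\J)$-largest minor.
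\end{theorem}

\begin{proof}
We first show, by induction on $\ell\ge1$, that such a sequence exists whenever $s(\J,W)\ge\ell$. For $\ell=1$ take $U_1\in\J$. For $\ell\ge2$, choose $w,y$ attaining \eqref{eq:s}. Since $\|w-y\|_1\ge3$, the positive or the negative part of $w-y$ has norm at least $2$.

In the first case, let $y'$ be the largest element of the chain that is not $\ge w$. Then $y\le y'$. The successor $y'+e_i$ of $y'$ is $\ge w$, so $w':=w\wedge y'$ equals $w-e_i$, and $w_i>y'_i\ge y_i$. Hence $w'$ is still incomparable with $y$, and $\|w'-y\|_1=\|w-y\|_1-1$. In the second case the same conclusion holds for $w':=w\vee y'$, where $y'$ is the least element of the chain that is not $\le w$. In both cases $U_1=I(w')$ lies in $H(\J,W)$, differs from $W$, and has $s(\J,U_1)\ge\ell-1$. Theorem~\ref{thm:poset} and the inductive hypothesis give the sequence.

To see that no longer sequence exists, it suffices by Theorem~\ref{thm:poset} to show that $s(\J,U)<s(\J,W)$ for all $U\in H(\J,W)$ other than $W$. We may assume $U\notin\J$. Take $u,u',X,y$ as in Lemma~\ref{lem:step}, and let $z$ be an element of the chain, incomparable with $u$, for which $\|u-z\|_1$ is largest. If $z\le y$, then $z\le u$ on $X$. So $u'$ is incomparable with $z$ and is farther from $z$ than $u$ is. If $z\ge y$, then $z\ge u$ off $X$, and the same holds for $u'-\one$. Thus $s(\J,I(u'))>s(\J,U)$, and we iterate until $W$ is reached.
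\end{proof}

\subsection{Comparison with cubical distance}
We keep $W$ as the base set and let $\J$ vary. Then $cube_d(\J,W)$ is the least number of cubical steps needed to make the diagram empty.

\begin{theorem}\label{thm:compare}
Let $\J$ be maximal and $W\notin\J$. Put $s=s(\J,W)$ and $t=cube_d(\J,W)$.
\begin{enumerate}
\item We have $t\ge s$. If two cells of $\lambda$ with $a+b-1=s$ have contents that are consecutive modulo $n$, then $t\ge s+1$.
\item If $n$ is even, or $W$ is sorted with a member of $\J$, then $t=s$.
\item If $n=2m+1$, then $t\le s+\max(0,\lfloor (s-2)/m\rfloor)$.
\end{enumerate}
\end{theorem}

We need two lemmas. A \emph{corner} of $\lambda$ is a cell $(a,b)$ such that neither $(a+1,b)$ nor $(a,b+1)$ lies in $\lambda$.

\begin{lemma}\label{lem:corner}
Suppose that $\lambda$ has a corner of content $j$.
\begin{enumerate}
\item The flip at the residue of $j$ is allowed. It lowers $\varphi(j)$ by $2$, and so removes this corner. It raises no value of $\varphi$.
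\item If $\lambda$ has a corner of content $j'>j$, then $j'-j\not\equiv-1\pmod n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a,b)$ is the corner, then $\varphi(j)\ge a+b\ge\varphi(j\pm1)$. By parity, $\varphi(j)=a+b$ and $\varphi(j\pm1)=a+b-1$. With $p=\omega_j$ and $q=\omega_{j+1}$, this means that
\begin{equation}\label{eq:peak}
(y_j)_p\ge1,\qquad (y_j)_q\le-1 .
\end{equation}
Consequently $y_j-e_p+e_q=(0\vee y_{j-1})\wedge y_{j+1}$. This vector lies in $\Lambda$ and has norm $\varphi(j)-2$. In every translate of $y_j$ by a multiple of $\one$, coordinate $p$ exceeds coordinate $q$ by at least $2$. By convexity of the absolute value, adding $e_q-e_p$ does not increase the norm of such a vector. This proves (1).

If $j'>j$ and $j'+1\equiv j$, then $\omega_{j'+1}=p$. Applying \eqref{eq:peak} at $j'$ gives $(y_{j'})_p\le-1$, which contradicts $y_{j'}\ge y_j$.
\end{proof}

\begin{lemma}\label{lem:label}
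Suppose that the cells of $\lambda$ are labelled by integers in $\{1,\dots,\ell\}$, strictly increasing along rows and columns. Suppose also that no two cells with the same label have contents $j<j'$ with $j'-j\equiv1\pmod n$. Then $cube_d(\J,W)\le\ell$.
\end{lemma}

\begin{proof}
The cells labelled $\ell$, if any, are corners. By the hypothesis and Lemma~\ref{lem:corner}(2), the residues of their contents form a sparse set. By Lemmas~\ref{lem:cubes} and~\ref{lem:corner}(1), one cubical step removes all of them and creates no new cell. Restrict the labelling to the new diagram and use induction on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
(1) By Lemma~\ref{lem:cubes}, a cubical step changes $\varphi$ only on a sparse set of residues. It therefore cannot remove two cells whose contents are consecutive modulo $n$. A cell $(a,b)\ne(1,1)$ has a neighbour $(a-1,b)$ or $(a,b-1)$ in the diagram, and the cell or this neighbour survives the step. So each step lowers the swapping distance by at most $1$. Under the additional hypothesis, the first step does not lower it at all.

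(2) Give $(a,b)$ the label $a+b-1$. The contents of two cells with the same label differ by an even number. If $n$ is even, this number is not $1$ modulo $n$. If $W$ is sorted with a member of $\J$, then $y_h\le0\le y_{h+n}$ for some $h$. All contents then lie strictly between $h$ and $h+n$, and again a positive even difference of contents is not $1$ modulo $n$. In both cases Lemma~\ref{lem:label} gives $t\le s$.

(3) Put $g(b)=\max(0,\lfloor (b-2)/m\rfloor)$ and give $(a,b)$ the label $a+b-1+g(b)$. The labels increase strictly along rows and columns, and they are at most $s+g(s)$. A cell $(a,b)$ with label $l$ has content $2b+g(b)-l-1$, which for fixed $l$ increases with $b$. Since $n=2m+1$,
$$2b+g(b)\equiv4+2\rho(b)\pmod n,$$
where $\rho(1)=-1$, and for $b\ge2$ the number $\rho(b)\in\{0,\dots,m-1\}$ is the remainder of $b-2$ modulo $m$. Let two cells with the same label lie in columns $b<b'$ and have contents $j<j'$. Then $j'-j\equiv2(\rho(b')-\rho(b))$, and $b'\ge2$ gives
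$$-m<\rho(b')-\rho(b)<m+1 .$$
The congruence $2x\equiv1\pmod n$ has no solution strictly between $-m$ and $m+1$. So Lemma~\ref{lem:label} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1),(2)]
By Theorem~\ref{thm:height}, $W$ is $(\ge s+1,\J)$-largest, where $s=s(\J,W)$. If $n$ is even, then $s=t$ by Theorem~\ref{thm:compare}(2). Let $n=2m+1$ and $t\ge2$. Theorem~\ref{thm:compare}(3) gives $s\ge2$ and $m(t-s)\le s-2$. Hence $(m+1)(t-s)\le t-2$, that is, $t-s\le\lfloor 2(t-2)/(n+1)\rfloor$.
\end{proof}

\subsection{Counterexamples for odd $n$}
The inequality $t>s$ does not by itself contradict the conjecture, since minors outside a longest chain may contribute further values. We will use a reflection symmetry to prevent this. We begin with the smallest case.

\begin{example}\label{ex:37}
Let
$$A=\begin{pmatrix}
1&1&0.9&0&-0.02&0&0.5\\
-1&0&0.1&1&0.1&0&-1\\
0.5&0&-0.02&0&0.9&1&1
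\end{pmatrix}.$$
The exact values of its $35$ maximal minors are as follows.
$$\begin{array}{l|l@{\qquad}l|l}
1&246,247,257,267,126,136,146&0.5&124,467,127,167\\
0.95&125,367&0.47&134,457\\
0.9476&135,357&0.1&236,256\\
0.91&145,347&0.092&235,356\\
0.9&245,346&0.08&156,237\\
0.8096&345&0.03&123,567\\
0.75&147&0.02&234,456\\
0.515&137,157&&
\end{array}$$
The seven largest minors form a maximal sorted collection $\J$, and $W=345$ is sixth largest. With base set $W$, the set $246$ has the lift $y_0=e_5-e_2$, and $\omega_1\dots\omega_7=6457231$. So $\varphi(j)=|j|+2$ for $|j|\le4$, and $\varphi(j)=|j|$ otherwise. The diagram is the hook $(5,1,1,1,1)$, and $s(\J,W)=5$. Its end cells have contents $4$ and $-4$, which are consecutive modulo $7$. By Theorem~\ref{thm:compare}, $cube_d(\J,W)=6$. Conjecture~\ref{conj} would therefore require $W$ to be at best seventh largest.
\end{example}

In this example the columns $2,3$ are nearly equal, as are the columns $5,6$. The general construction starts in $Gr^+(k,n-2)$, doubles two columns, and perturbs.

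\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Write $n=2m+1$ and $N=n-2$. By duality we may assume $3\le k\le m$. A star will denote the order-reversing involution of $[N]$ or of $[n]$, and its action on subsets.

\smallskip
\textbf{Step 1: a symmetric collection in $\binom{[N]}k$.}
Let $d=\lfloor(k-1)/2\rfloor$. Choose a permutation $\pi$ of $[m-1]$ with $\pi(1)=m-1$, $\pi(2)=1$ and exactly $d$ descents. This is possible because $0\le d-1\le\max(0,m-4)$, so the remaining $m-3$ entries can be arranged with $d-1$ descents. Define a bijection $\tau:\Z/N\Z\to\{1-m,\dots,m-1\}$ by $\tau(-i)=-\tau(i)$ and
$$\tau(i)=\begin{cases}\pi(i)&\text{if $k$ is odd,}\\ \pi(i)-m&\text{if $k$ is even,}\end{cases}\qquad 1\le i\le m-1 .$$
Let $K_0=\{i\in[N]:\tau(i)<\tau(i-1)\}$. Then $K_0^*=K_0$. This set has $d$ elements in $\{2,\dots,m-1\}$. It contains $1$ exactly when $k$ is even, and it contains $m=m^*$ exactly when $k$ is odd. Hence $|K_0|=k$.

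For $j=1,\dots,N$, obtain $K_j$ from $K_{j-1}$ by shifting $i$ to $i+1$, where $\tau(i)=j-m$. Thus the element $i$ leaves at step $\tau(i)+m$ and enters at step $\tau(i-1)+m$. It leaves before it enters exactly when $i\in K_0$, so all the shifts are legitimate. Each $i$ is shifted once. Therefore $K_N=K_0$, and $\K=\{K_0,\dots,K_{N-1}\}$ is a maximal sorted collection. The element $i$ leaves at step $j$ if and only if $i^*$ enters at step $N+1-j$, so $K_j^*=K_{N-j}$.

Let $\alpha=N-1$ if $k$ is odd and $\alpha=2$ if $k$ is even, and let $\beta=\alpha^*$. In both cases $\tau(\alpha)=1-m$ and $\tau(\alpha-1)=-1$. So $\alpha$ leaves at step $1$ and enters at step $m-1$, while $\beta$ leaves at step $m+1$ and enters at step $N$. It follows that $K_0$, $K_{m-1}$ and $K_m$ contain both $\alpha$ and $\beta$. The sets $K_1,\dots,K_{m-2}$ contain $\beta$ but not $\alpha$, and $K_{m+1},\dots,K_{N-1}$ contain $\alpha$ but not $\beta$.

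\smallskip
\textbf{Step 2: the collection $\J$ and the set $W$.}
Let $\psi:[n]\to[N]$ be the weakly increasing surjection with two preimages $\alpha'<\alpha''$ of $\alpha$ and two preimages $\beta'<\beta''$ of $\beta$. It commutes with the involutions, and $(\alpha')^*=\beta''$, $(\alpha'')^*=\beta'$. Let $\LL$ be the collection of $k$-subsets of $[n]$ that $\psi$ maps onto a member of $\K$. Then
$$|\LL|=3\cdot4+(2m-4)\cdot2=4m+4 .$$
We name a member of $\LL$ by its image, followed by the preimages of $\alpha$ and $\beta$ that it uses. Put
\begin{gather*}
J_0=J_n=K_0(\alpha'',\beta'),\qquad J_j=K_j(\beta')\quad(1\le j\le m-2),\\
J_{m-1}=K_{m-1}(\alpha',\beta'),\qquad J_m=K_{m-1}(\alpha'',\beta'),\\
J_{m+1}=K_m(\alpha'',\beta'),\qquad J_{m+2}=K_m(\alpha'',\beta''),\\
J_j=K_{j-2}(\alpha'')\quad(m+3\le j\le n-1).
\end{gather*}
Each $J_j$ is obtained from $J_{j-1}$ by shifting one element $\omega_j$ to $\omega_j+1$, and $\omega_1\dots\omega_n$ is a permutation with $\omega_m=\alpha'$ and $\omega_{m+2}=\beta'$. So $\J=\{J_0,\dots,J_{n-1}\}$ is a maximal sorted collection, and $J_j^*=J_{n-j}$. Let
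$$W=K_0(\alpha',\beta'').$$

\smallskip
\textbf{Step 3: the cubical distance.}
With base set $W$, the set $J_0$ has the lift $y_0=e_{\omega_m}-e_{\omega_{m+2}}$. Going up the chain, the negative coordinate first disappears at $y_{m+2}$. Going down, the positive coordinate first disappears at $y_{-m-2}$. Hence $\varphi(j)=|j|+2$ for $|j|\le m+1$, and $\varphi(j)=|j|$ otherwise. The diagram is a hook with end cells $(1,m+2)$ and $(m+2,1)$, so $s(\J,W)=m+2$. The contents of these two cells differ by $n+1$. By Theorem~\ref{thm:compare}(1) and (3),
$$cube_d(\J,W)=m+3=\frac{n+5}2 .$$

\smallskip
\textbf{Step 4: the point of the Grassmannian.}
Call a matrix \emph{balanced} if $\Delta_{I^*}=\Delta_I$ for all $I$. Since $\K$ and $\J$ are stable under the involutions and the normalizing scalars are unique, the operations $M\mapsto M^\K$ and $M\mapsto M^\J$ preserve this property.

The $k\times N$ Vandermonde matrix $V$ with nodes $1,\dots,N$ is balanced and has positive maximal minors. Let $B$ be the $k\times n$ matrix whose $q$-th column is column $\psi(q)$ of $V^\K$. It is balanced. By Theorem~\ref{thm:FP},
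$$\Delta_I(B)=1\quad(I\in\LL),\qquad 0\le\Delta_I(B)<1\quad(I\notin\LL).$$

We perturb $B$ with the Gaussian kernel, as in \cite{Whi}. For $0<\delta<1$, the $n\times n$ matrix $G_\delta=(\delta^{(i-j)^2})$ is a positive rescaling of a Vandermonde matrix with increasing positive nodes, so all its minors are positive. It is unchanged when both its rows and its columns are reversed, and it tends to the identity as $\delta\to0$. By the Cauchy--Binet formula, $BG_\delta$ is balanced and has positive maximal minors. Hence $A=(BG_\delta)^\J$ is balanced, and it lies in $Gr^+_\J$ by Theorem~\ref{thm:FP}. As $\delta\to0$, it tends to $B^\J=B$. Fix $\delta$ so small that all minors of $A$ outside $\LL$ are smaller than $\Delta_W(A)$.

The collection $\LL\setminus(\J\cup\{W\})$ has $2m+2$ members and is stable under the involution. None of them is fixed. Indeed, since $N$ is odd, $K_0$ is the only fixed member of $\K$, and its only fixed preimages are $J_0$ and $W$. So these $2m+2$ minors take at most $m+1$ values. Counting also the common value on $\J$, at most $m+2$ values exceed $\Delta_W(A)$. By Theorem~\ref{thm:height}, at least $m+2$ do. Thus $W$ is $(m+3)$-rd largest at $A$.
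\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $k=2$. Since the vectors $\epsilon_J$, $J\in\J$, span $\R^n$, some member of $\J$ meets $W$, and so is sorted with $W$. Theorems~\ref{thm:height} and~\ref{thm:compare}(2) then give the conjecture; this case is due to \cite{FM}. Duality gives the case $k=n-2$, and Theorem~\ref{thm:main}(1),(3) decides all other pairs $(k,n)$.

The case $t=1$ is trivial. By the first assertion, a counterexample requires an odd $n\ge7$, and then $t\ge(n+5)/2\ge6$ by Theorem~\ref{thm:main}(2). For each $t\ge6$, Theorem~\ref{thm:main}(3) gives a counterexample in $Gr^+(3,2t-5)$.
\end{proof}

These counterexamples miss the conjectured bound by exactly one. We do not know whether a larger gap occurs, and we do not claim that Theorem~\ref{thm:main}(2) is sharp for $t>(n+5)/2$.

\subsection{The ball containing the $t$-th largest minors}
For $Y,J\in\binom{[n]}k$, let $D(Y,J)$ be the maximum of $\bigl||Y\cap C|-|J\cap C|\bigr|$ over all intervals $C$. By \eqref{eq:count}, it is the range of the difference of their lifts. It is shown in \cite[Theorem 5.15]{FM} that $D(Y,J)\le2^{t-1}$ whenever $Y$ is $(t,\J)$-largest and $J\in\J$. We conclude with a stronger bound.

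\begin{theorem}\label{thm:ball}
Let $\J$ be an arrangement of largest minors, let $J\in\J$, and let $Y$ be a $(t,\J)$-largest minor with $t\ge2$. Then $D(Y,J)\le t$. If $\J$ is maximal, then
$$D(Y,J)\le\min\Bigl(2+\frac{2(t-2)}n,\ 1+\sqrt{t-1}\Bigr).$$
\end{theorem}

\begin{proof}
We may assume that $D=D(Y,J)\ge2$. Choose lifts $w$ of $Y$ and $y$ of $J$ such that $w-y$ has smallest coordinate $0$. Put $w^{(r)}=w\wedge(y+r\one)$ and $Y_r=I(w^{(r)})$ for $1\le r\le D$. Then $Y_D=Y$ and $D(Y_r,J)=r$. So the $Y_r$ are distinct, and $Y_r\notin\J$ for $r\ge2$. Since $w^{(r)}=w^{(r+1)}\wedge(y+r\one)$, we have $Y_r\in H(\J,Y_{r+1})$. Theorem~\ref{thm:poset} gives $\Delta_{Y_1}>\dots>\Delta_{Y_D}$ on $Gr^+_\J$, and hence $D\le t$.

Now let $\J$ be maximal, and take $Y$ as the base set. Let $y_h$ be the lift of $J$ with largest coordinate $1$; its smallest coordinate is $1-D$. For $j=h$ and for $j=h+(D-2)n$, the vector $y_j$ is incomparable with $0$. For both values, \eqref{eq:s} and Theorem~\ref{thm:height} give
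$$|j|+2\le\varphi(j)\le s(\J,Y)+1\le t .$$
Therefore $(D-2)n\le2(t-2)$. Finally $D\le|Y\setminus J|\le n/2$, so $D(D-2)\le t-2$, that is, $(D-1)^2\le t-1$.
\end{proof}

\end{document}
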